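\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Poi}{\operatorname{Pois}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathsf D}
\newcommand{\zz}{\boldsymbol\zeta}
\newcommand{\dd}{\,\mathrm d}
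\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\MP}{M\'ezard--Parisi}
\title{A short proof of the \MP\ formula\\ for diluted Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the \MP\ lower bound for diluted models with a finite spin alphabet and, as a consequence, of the \MP\ formula for the antiferromagnetic Potts model on random uniform hypergraphs. Both results are due to Panchenko. We construct the hierarchical trial directly from a finite-volume Gibbs measure, by iterating a version of stochastic localization in which the partition function is raised to a fractional power. The proof of the lower bound uses no replicas, Ghirlanda--Guerra identities, or ultrametricity, and it needs only first moments of the clauses.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we give a new proof of the two main theorems of Panchenko's paper \cite{Potts}. The first is the \MP\ lower bound on the free energy of a general diluted model with finitely many colors. The second is the resulting formula for the Potts antiferromagnet on random hypergraphs. The upper bound in that formula is a standard interpolation, so all the new work concerns the lower bound.

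The cavity method reduces the lower bound to understanding how $\log Z$ changes when a function of a few random spins is added to the Hamiltonian. For an arbitrary Gibbs measure, this change need not resemble the \MP\ recursion. The existing proofs perturb the model and establish enough structure to compare the two. We use instead the freedom to add a bounded correction to $\log Z$, which does not affect the free energy. Theorem~\ref{thm:key} provides a correction for which the increments are approximately of the \MP\ form for \emph{every} measure on $[q]^n$. This statement is deterministic and does not refer to any model.

The correction comes from repeating a single operation. We apply a Brownian external field, raise the partition function to a power $s<1$, reveal the field up to a random time, and replace each spin by its conditional law. Two facts about this operation drive the proof. First, a few randomly chosen spins are nearly independent given the revealed field. Second, a bounded reweighting of the original measure becomes a reweighting of the new one, and the new weight is squeezed between two conditional averages of the old weight by Jensen's inequality. After $r$ repetitions, the cavity increment lies, up to a small error, between two \MP\ recursions, with exponents $1,s,\ldots,s^{r-1}$ and $s,s^2,\ldots,s^r$. These differ by $O(1-s)$, uniformly in $r$, because one is a rescaling of the other.

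Section~\ref{sec:model} states the results, and Section~\ref{sec:cavity} reduces the lower bound to Theorem~\ref{thm:key}. We study the operation in Section~\ref{sec:step} and iterate it in Section~\ref{sec:proof}. Appendix~\ref{sec:upper} contains the upper bound. The only result that we quote from spin glass theory is the averaging identity \eqref{eq:rpc} for the Ruelle cascades. In the lower bound, it serves only to translate between two ways of writing the functional. We do not obtain the approximate reproducibility of asymptotic Gibbs measures proved in \cite[Theorem~4.4]{Potts}, which our argument bypasses.

\paragraph{Related work.}
The formula goes back to M\'ezard and Parisi \cite{MP1}. Franz and Leone \cite{FL} and Panchenko and Talagrand \cite{PT} adapted Guerra's interpolation \cite{Guerra} to obtain upper bounds for diluted Ising models. Contucci, Dommers, Giardin\`a, and Starr \cite{CDGS} treated the Potts antiferromagnet on graphs.

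We know of two earlier approaches to the lower bound. Like ours, both start from the scheme of Aizenman, Sims, and Starr \cite{ASS}. Panchenko's proof \cite{MPnew,GGcav}, extended to several colors in \cite{Potts}, combines the Ghirlanda--Guerra identities, ultrametricity \cite{Ultra}, hierarchical exchangeability \cite{HEPS,AP}, and the cavity equations of a perturbed model. The proof by OpenAI \cite{OAI}, written for Ising spins, is closer to ours. It avoids ultrametricity by attaching an auxiliary hierarchy of power means to the system, and it reads off the trial from the successive conditional laws of a uniformly chosen spin. Our construction shares both of these features. The main step in each earlier approach is the concentration of all multioverlaps, proved from perturbation identities by induction on the number of replicas. Here that step, together with the identities and replica expansions behind it, is replaced by Lemmas~\ref{lem:decor} and~\ref{lem:stable}.

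For $s=1$, our operation is Eldan's stochastic localization \cite{Eldan13}, and Lemma~\ref{lem:decor} is a covariance estimate of the kind proved in \cite{Eldan20}; see also El Alaoui and Montanari \cite{EM}. Its discrete relative is the pinning lemma of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}, which was applied to random factor graphs in \cite{CKPZ,CP}. The passage from small correlations to the approximate independence of several spins appears in Bapst and Coja-Oghlan \cite{BCO}. The heat-equation computation that we use is also familiar from the analysis of the Parisi equation \cite{AC}. What we add is that localization still decorrelates the spins when $s<1$, and that it is stable enough under reweighting to be iterated.

\section{Models and main results}\label{sec:model}

\subsection{The diluted models}

We use the setting of \cite{Potts}. Let $q\ge2$, and let $\Delta_q$ be the set of probability vectors on $[q]=\{1,\ldots,q\}$. We write $\nrm f$ for the supremum norm of a function. Each type $t$ in a finite or countable set $\mathcal I$ has an arity $k_t\ge2$, an intensity $\lambda_t\ge0$, and a random clause $\theta_t:[q]^{k_t}\to\R$. The Hamiltonian and the pressure are
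\begin{equation}\label{eq:model}
 H_N(\sigma)=\sum_{t\in\mathcal I}\sum_{\nu\le M_{t,N}}
   \theta_{t,\nu}(\sigma_{i_{t,\nu,1}},\ldots,\sigma_{i_{t,\nu,k_t}}),
 \qquad
 F_N=\frac1N\E\log\sum_{\sigma\in[q]^N}e^{H_N(\sigma)}.
\end{equation}
Here $M_{t,N}\sim\Poi(\lambda_tN)$, the $\theta_{t,\nu}$ are copies of $\theta_t$, the indices are uniform on $[N]$, and all these variables are independent. Permuting the arguments of each clause at random does not change the law of $H_N$. As in \cite{Potts}, we therefore take the law of $\theta_t$ to be invariant under such permutations, here and in the functional below. We assume that
\begin{equation}\label{eq:moments}
 \sum_{t\in\mathcal I}\lambda_tk_t\,\E\nrm{\theta_t}<\infty.
\end{equation}
This is weaker than the condition in \cite{Potts}, which is that $\sum_t\lambda_tk_t^2(\E e^{c\nrm{\theta_t}}-1)<\infty$ for all $c>0$.

A clause is extended to $x_1,\ldots,x_{k_t}\in\Delta_q$ by
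\begin{equation}\label{eq:extension}
 e^{\theta_t(x_1,\ldots,x_{k_t})}
 =\sum_{a_1,\ldots,a_{k_t}\in[q]}e^{\theta_t(a_1,\ldots,a_{k_t})}\prod_{j\le k_t}x_{j,a_j},
\end{equation}
and a color is identified with the point mass at that color.

\subsection{The \MP\ functional}

A \emph{trial} $(r,\zz,h_0)$ consists of a depth $r\ge1$, parameters $0<\zeta_0<\cdots<\zeta_{r-1}<1$, and a measurable map $h_0:[0,1]^r\to\Delta_q$. Let $(V_\alpha)_{\alpha\in\N^r}$ be the weights of the Ruelle probability cascade with parameters $\zz$; see \cite[Chapter~2]{SKbook}. An \emph{input array} is a family
\[
 m_\alpha=h_0(Z_{\alpha|1},\ldots,Z_{\alpha|r}),\qquad\alpha\in\N^r,
\]
where $\alpha|j=(\alpha_1,\ldots,\alpha_j)$ and the variables $Z_\gamma$ are independent and uniform on $[0,1]$. Arrays with different superscripts or accents are independent copies. With $D_t\sim\Poi(k_t\lambda_t)$ and $\widehat D_t\sim\Poi((k_t-1)\lambda_t)$, let
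\begin{align*}
 A_\alpha^0(a)&=\sum_{t\in\mathcal I}\sum_{\nu\le D_t}
   \theta_{t,\nu}(m_\alpha^{t,\nu,1},\ldots,m_\alpha^{t,\nu,k_t-1},a),\\
 B_\alpha^0&=\sum_{t\in\mathcal I}\sum_{\nu\le\widehat D_t}
   \widehat\theta_{t,\nu}(\widehat m_\alpha^{t,\nu,1},\ldots,\widehat m_\alpha^{t,\nu,k_t}),
\end{align*}
where the counts, clauses, arrays, and weights are all independent. The \MP\ functional is
\begin{equation}\label{eq:functional}
 \cP_0(r,\zz,h_0)=\E\log\sum_\alpha V_\alpha\sum_{a\in[q]}e^{A_\alpha^0(a)}
   -\E\log\sum_\alpha V_\alpha e^{B_\alpha^0}.
\end{equation}
The sum over $a$ absorbs the term $\log q$ that is written separately in \cite{Potts}.

\begin{theorem}[Lower bound]\label{thm:main}
Under \eqref{eq:moments},
\[
 \liminf_{N\to\infty}F_N\ge\inf_{r,\zz,h_0}\cP_0(r,\zz,h_0).
\]
\end{theorem}

We will evaluate the functional using the following identity \cite[Theorem~2.9]{SKbook}. Let $X_r$ be a bounded measurable function of independent variables $\omega_1,\ldots,\omega_r$, each uniform on $[0,1]^m$. Set
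\[
 X_j=\zeta_j^{-1}\log\E_{\omega_{j+1}}e^{\zeta_jX_{j+1}},\qquad j=r-1,\ldots,0.
\]
If the $\omega_\gamma$ are independent copies of $\omega_1$, independent of the weights, then
\begin{equation}\label{eq:rpc}
 \E\log\sum_\alpha V_\alpha\exp X_r(\omega_{\alpha|1},\ldots,\omega_{\alpha|r})=X_0.
\end{equation}
In particular, the left side is additive over functions that depend on disjoint sets of input arrays, because the expectations in the recursion factor.

\subsection{The Potts model}

Fix $K\ge2$, $d\ge0$, and $0\le\beta<\infty$. The Potts antiferromagnet on the random $K$-uniform hypergraph of mean degree $d$ is the model \eqref{eq:model} with a single type, of arity $K$ and intensity $d/K$, whose clause is
\[
 \theta(a_1,\ldots,a_K)=-\beta\one\{a_1=\cdots=a_K\}.
\]
We denote its pressure by $F_N^{K,d,\beta}$. Let $t_\beta=1-e^{-\beta}$ and $D\sim\Poi(d)$. By \eqref{eq:extension} and the additivity just mentioned, the functional \eqref{eq:functional} becomes
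\begin{align}
 \cP_{K,d,\beta}(r,\zz,h_0)
 &=\E\log\sum_\alpha V_\alpha\sum_{a\in[q]}\prod_{\nu\le D}
     \Bigl(1-t_\beta\prod_{j<K}m_{\alpha,a}^{\nu,j}\Bigr)\notag\\
 &\quad-\frac{d(K-1)}K\,\E\log\sum_\alpha V_\alpha
     \Bigl(1-t_\beta\sum_{a\in[q]}\prod_{j\le K}m_{\alpha,a}^j\Bigr).\label{eq:potts}
\end{align}

\begin{theorem}[Potts formula]\label{thm:potts}
For all $q,K\ge2$, $d\ge0$, and $0\le\beta<\infty$,
\[
 \lim_{N\to\infty}F_N^{K,d,\beta}=\inf_{r,\zz,h_0}\cP_{K,d,\beta}(r,\zz,h_0).
\]
\end{theorem}

\section{The cavity lower bound}\label{sec:cavity}

\subsection{Trials as nested distributions}

It will be convenient to describe trials by distributions of distributions, as in \cite{MP1,PT}. For a compact metrizable space $\cX$, let $\Pr(\cX)$ be the space of probability measures on $\cX$ with the weak topology, which is again compact and metrizable. We set
\[
 \cX_0=[q],\qquad\cX_{j+1}=\Pr(\cX_j),
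\]
so that $\cX_1=\Delta_q$. For $F\in C(\cX^m)$ and $\zeta>0$, we define two continuous functions on $\Pr(\cX)^m$ by
\[
 \overline F(p_1,\ldots,p_m)=\int F\dd(p_1\otimes\cdots\otimes p_m),
 \qquad
 \Lambda_\zeta F=\zeta^{-1}\log\overline{e^{\zeta F}}.
\]
The operator $\Lambda_\zeta$ is monotone, commutes with adding constants, and maps $0$ to $0$. Hence
\begin{equation}\label{eq:contraction}
 \nrm{\Lambda_\zeta F-\Lambda_\zeta\widetilde F}\le\nrm{F-\widetilde F},
 \qquad\nrm{\Lambda_\zeta F}\le\nrm F.
\end{equation}

A \emph{local function} is a function $f:[q]^m\to\R$ for some $m\ge1$. Given $s\in(0,1)$, $r\ge1$, and $\pi\in\cX_{r+1}$, we define $f_j\in C(\cX_j^m)$ and a number $\cM_\pi(f)$ by
\begin{equation}\label{eq:recursion}
 f_0=f,\qquad f_{j+1}=\Lambda_{s^j}f_j,\qquad\cM_\pi(f)=f_{r+1}(\pi,\ldots,\pi).
\end{equation}
When $\mathcal I$ is finite, the two cavity terms correspond to the random local functions
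\begin{align*}
 A&=\log\sum_{a\in[q]}\exp\sum_{t\in\mathcal I}\sum_{\nu\le D_t}
    \theta_{t,\nu}(a_{t,\nu,1},\ldots,a_{t,\nu,k_t-1},a),\\
 B&=\sum_{t\in\mathcal I}\sum_{\nu\le\widehat D_t}
    \widehat\theta_{t,\nu}(a_{t,\nu,1},\ldots,a_{t,\nu,k_t})
\end{align*}
of the colors $a_{t,\nu,j}$. If there are no clauses, we regard the resulting constant as a function of one variable.

\begin{lemma}\label{lem:trial}
Suppose that $\mathcal I$ is finite. For all $s$, $r$, and $\pi\in\cX_{r+1}$, there is a trial such that
\[
 \cP_0(r,\zz,h_0)=\E\cM_\pi(A)-\E\cM_\pi(B).
\]
\end{lemma}

\begin{proof}
There are measurable maps $\kappa_j:\cX_{j+1}\times[0,1]\to\cX_j$ such that $\kappa_j(p,Z)$ has law $p$ when $Z$ is uniform \cite[Lemma~3.22]{Kall}. Given $z\in[0,1]^r$, let $p_{r+1}=\pi$ and $p_j=\kappa_j(p_{j+1},z_{r+1-j})$ for $j=r,\ldots,1$. We take $h_0(z)=p_1$ and $\zeta_j=s^{r-j}$.

Condition on the counts and clauses. By \eqref{eq:extension}, each term of \eqref{eq:functional} has the form \eqref{eq:rpc} with $X_r=f_1(p_1^1,\ldots,p_1^m)$, where $f$ is $A$ or $B$ and the superscripts label independent copies of the chain $(p_j)$. By backward induction, $X_j=f_{r+1-j}(p_{r+1-j}^1,\ldots,p_{r+1-j}^m)$. Thus $X_0=\cM_\pi(f)$.
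\end{proof}

\subsection{A corrected free energy}

From now on, measures are finite, positive, and nonzero. We write $|\mu|$ for the total mass of $\mu$, $\mu(w)$ for the integral of a function $w$, and $w\mu$ for the measure with density $w$ relative to $\mu$. For $I=(i_1,\ldots,i_m)\in[n]^m$, let $\sigma_I=(\sigma_{i_1},\ldots,\sigma_{i_m})$, and let $\Av_I$ be the average over all such $I$, with repetitions allowed.

\begin{theorem}[Corrected increments]\label{thm:key}
Let $\epsilon>0$, and let $\cF$ be a finite family of local functions. There exist $s\in(0,1)$, $r\ge1$, and $C<\infty$ with the following property. For every $n\ge1$, we can assign to each measure $\mu$ on $[q]^n$ a number $L(\mu)$ and a probability measure $\Pi_\mu$ on $\cX_{r+1}$ so that:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item $\bigl|L(\mu)-\log|\mu|\bigr|\le C$;
\item $|L(e^H\mu)-L(\mu)|\le2+2\nrm H$ for every $H:[q]^n\to\R$;
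\item for every $f\in\cF$,
\[
 \Bigl|\Av_IL\bigl(e^{f(\sigma_I)}\mu\bigr)-L(\mu)-\int\cM_\pi(f)\,\Pi_\mu(\mathrm d\pi)\Bigr|\le\epsilon.
\]
\end{enumerate}
\end{theorem}

The constant $C$ is very large, but it does not depend on $n$ or $\mu$. The law $\Pi_\mu$ is the same for all $f\in\cF$, so both cavity terms will be evaluated at the same random trial. We prove the theorem in Sections~\ref{sec:step} and~\ref{sec:proof}, and first explain how it gives the lower bound.

\subsection{Proof of Theorem~\ref{thm:main}}

Replacing the clauses $\theta_t$ by $\widetilde\theta_t$ changes $F_N$, and the value of every trial, by at most $2\sum_t\lambda_tk_t\E\nrm{\theta_t-\widetilde\theta_t}$. By \eqref{eq:moments}, we can make this arbitrarily small while discarding all but finitely many types and rounding the entries of the remaining clauses to a finite set. Rounding preserves the symmetry in the arguments. We may therefore assume that $\mathcal I$ is finite and that each $\theta_t$ takes finitely many values. All random measures below then take countably many values, so no question about the measurability of $L$ arises.

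The functions $A$ and $B$ also take countably many values, and their norms are integrable. Given $\epsilon>0$, we choose a finite family $\cF$ such that
\[
 \E\bigl[(2+3\nrm f)\one\{f\notin\cF\}\bigr]\le\epsilon
 \qquad\text{for }f=A\text{ and }f=B,
\]
and apply Theorem~\ref{thm:key}. We use (c) when $f\in\cF$, and we use (b) together with $|\cM_\pi(f)|\le\nrm f$ otherwise. By Lemma~\ref{lem:trial}, this gives
\begin{equation}\label{eq:increment}
 \E\Av_IL\bigl(e^{A(\sigma_I)}\mu\bigr)-\E\Av_IL\bigl(e^{B(\sigma_I)}\mu\bigr)
 \ge\inf\cP_0-4\epsilon
\end{equation}
for every $n$ and every measure $\mu$ on $[q]^n$.

For $n\le N$, let $\mu_{N,n}$ be the projection onto the first $n$ spins of the measure with weights $e^{H_N(\sigma)}$. Its total mass is the partition function. We take $n=\lfloor\sqrt N\rfloor^2$, so that $N-n\le2\sqrt N$, and claim that
\begin{equation}\label{eq:ass}
 \E L(\mu_{N+1,n})-\E L(\mu_{N,n})\ge\inf\cP_0-4\epsilon-o(1)
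 \qquad\text{as }N\to\infty.
\end{equation}

This is the usual cavity coupling. Let $H'$ be the sum of the clauses of $H_{N+1}$ that avoid site $N+1$, viewed as a function on $[q]^N$, and let $\mu$ be the projection of $e^{H'}$ onto $[q]^n$. The number of clauses of type $t$ in $H'$ is Poisson with mean $\lambda_tN(N/(N+1))^{k_t-1}$. We can therefore realize $H_N$ by adding to $H'$ an independent Poisson number of clauses of each type, with mean tending to $(k_t-1)\lambda_t$. In $H_{N+1}$, the number of clauses of type $t$ containing site $N+1$ exactly once is Poisson with mean tending to $k_t\lambda_t$. By symmetry, we may put this site in the last argument. The expected number of clauses containing it more than once is $O(1/N)$. Finally, a uniform index in $[N]$ lies outside $[n]$ with probability $O(N^{-1/2})$.

It follows that the added clauses can be coupled with $A$, $B$, and uniform index tuples $I,\widehat I$ from $[n]$, all independent of $H'$, so that with probability $1-o(1)$,
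\[
 \mu_{N+1,n}=e^{A(\sigma_I)}\mu,\qquad\mu_{N,n}=e^{B(\sigma_{\widehat I})}\mu.
\]
By (a), the value of $L$ on each of these four measures differs from $\log|\mu|$ by at most $C+\log q$ plus a constant times the number of added clauses. This is bounded in $L^2$ uniformly in $N$, so the exceptional event contributes $o(1)$. Applying \eqref{eq:increment} conditionally on $H'$ proves \eqref{eq:ass}.

We now sum \eqref{eq:ass} over the system sizes below $N$. The left sides telescope between consecutive perfect squares, where $n$ is constant. There are at most $\sqrt N$ such blocks, and replacing $L$ by the logarithm of the total mass at both ends of a block costs at most $2C$. Hence
\[
 NF_N\ge N(\inf\cP_0-4\epsilon)-2C\sqrt N-o(N).
\]
Letting $N\to\infty$ and then $\epsilon\downarrow0$ finishes the proof.\qed

\section{Localization with a fractional power}\label{sec:step}

Throughout this section, we fix $s\in(0,1)$, an integer $T\ge1$, and a compact metric space $(\cX,\rho)$ of diameter at most $2$. We describe an operation that turns a system with spins in $\cX$ into one with spins in $\Pr(\cX)$. All estimates are uniform in the number $n$ of spins.

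\subsection{The construction}

We choose $1$-Lipschitz functions $g_l:\cX\to[-1,1]$, $l\ge1$, whose linear span is dense in $C(\cX)$. This is possible because $C(\cX)$ is separable and Lipschitz functions are dense in it. The choice is made once for each $\cX$ and does not depend on $T$. The formula
\begin{equation}\label{eq:metric}
 \rho(p,\widetilde p)^2=\sum_{l\ge1}4^{-l}\bigl(p(g_l)-\widetilde p(g_l)\bigr)^2
\end{equation}
metrizes $\Pr(\cX)$, again with diameter at most $2$. For $n$-tuples in either space, we write $\rho(x,\widetilde x)^2=\Av_i\rho(x_i,\widetilde x_i)^2$.

We embed $\cX^n$ in the Hilbert space $\ell^2$ by
\[
 \Phi(x)=\bigl(n^{-1/2}2^{-l}g_l(x_i)\bigr)_{i\le n,\ l\ge1},
\]
and let $\phi(x)\in\R^{nT}$ be the projection of $\Phi(x)$ onto the coordinates with $l\le T$. Then
\begin{equation}\label{eq:features}
 |\Phi(x)|\le1,\qquad
 |\Phi(x)-\Phi(\widetilde x)|\le\rho(x,\widetilde x),\qquad
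 |\Phi(x)-\phi(x)|\le2^{-T}.
\end{equation}

A \emph{system} $S=(\mu,x)$ consists of a measure $\mu$ on a measurable space $\Omega$ and a measurable map $x:\Omega\to\cX^n$. We write $\langle\cdot\rangle_S$ for the average under $\mu/|\mu|$, and we view $\Phi$ and $\phi$ as functions on $\Omega$. For a field $z\in\R^{nT}$, let
\[
 \mu_z=e^{z\cdot\phi}\mu.
\]
Let $(\xi_\tau)$ be a standard Brownian motion in $\R^{nT}$. We denote by $\Gamma$ the law of $(\tau,\xi_\tau)$ on $\Omega'=[0,T]\times\R^{nT}$, where $\tau$ is an independent uniform time in $[0,T]$.

\begin{definition}[Localized system]\label{def:step}
For $y=(\tau,b)\in\Omega'$, let $\E_y$ be the expectation over $z=b+\xi_{T-\tau}$, and set
\begin{equation}\label{eq:kernel}
 Q_y=\E_y\bigl[|\mu_z|^{s-1}\mu_z\bigr],\qquad
 u(y)=|Q_y|=\E_y|\mu_z|^s,\qquad
 G_y=\frac{Q_y}{u(y)}.
\end{equation}
The \emph{localization} of $S$ is the system $S'=(\mu',x')$ on $\Omega'$, where $\mu'=u\Gamma$ and $x_i'(y)\in\Pr(\cX)$ is the law of $x_i$ under $G_y$.
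\end{definition}

Thus $G_y$ is a probability measure on the old space $\Omega$, indexed by a point $y$ of the new space. Under $\int\Gamma(\mathrm dy)\,\E_y$, the field $z$ has the law of $\xi_T$. In this section, an unsubscripted expectation over $z$ refers to this law. We begin by showing that localization distorts masses by a controlled amount.

\begin{lemma}[Masses]\label{lem:mass}
We have $|\mu|^s\le|\mu'|\le e^{T/2}|\mu|^s$. Moreover, for every measurable $h:\Omega\to[0,1]$,
\begin{equation}\label{eq:small}
 \langle G_y(h)\rangle_{S'}\le e^{T/2}\langle h\rangle_S^s.
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality gives $|\mu_z|\ge|\mu|e^{z\cdot\langle\phi\rangle_S}$, so $|\mu'|=\E|\mu_z|^s\ge|\mu|^s$. Since $\mu_z(h)\le|\mu_z|$ and $\E e^{z\cdot\phi}\le e^{T/2}$,
\[
 \int G_y(h)\,\mu'(\mathrm dy)=\E\bigl[|\mu_z|^{s-1}\mu_z(h)\bigr]
 \le\E\bigl[\mu_z(h)^s\bigr]\le\bigl(e^{T/2}\mu(h)\bigr)^s.
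\]
Taking $h=1$ gives the upper bound on $|\mu'|$, and dividing by $|\mu'|$ gives \eqref{eq:small}.
\end{proof}

\subsection{Decorrelation}

For a typical $y$, the next lemma shows that no bounded function is correlated under $G_y$ with more than a small fraction of the spins. Let
\[
 \varepsilon_T=(s^2T)^{-1/4}+2^{-T}.
\]

\begin{lemma}[Decorrelation]\label{lem:decor}
There is a function $\chi\ge0$ on $\Omega'$ with $\langle\chi\rangle_{S'}\le\varepsilon_T$ such that
\begin{equation}\label{eq:decor}
 |G_y(w\Phi)-G_y(w)G_y(\Phi)|\le\chi(y)\nrm w
\end{equation}
for every $y\in\Omega'$ and every bounded measurable $w:\Omega\to\R$.
\end{lemma}

\begin{proof}
Let $\Sigma_y$ be the covariance matrix of $\phi$ under $G_y$. By Cauchy--Schwarz and \eqref{eq:features}, the inequality \eqref{eq:decor} holds with $\chi(y)=\nrm{\Sigma_y}_{\rm op}^{1/2}+2^{-T}$. It therefore suffices to prove that
\begin{equation}\label{eq:cov}
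 \bigl\langle\nrm{\Sigma_y}_{\rm op}^2\bigr\rangle_{S'}\le\frac1{s^2T}.
\end{equation}
Write $\langle\cdot\rangle_z$ for the average under $\mu_z/|\mu_z|$. Differentiating in $z$, we get $\nabla|\mu_z|^s=s|\mu_z|^s\langle\phi\rangle_z$ and
\[
 \nabla^2|\mu_z|^s
 =s|\mu_z|^s\Bigl(\langle\phi\phi^{\mathsf T}\rangle_z-(1-s)\langle\phi\rangle_z\langle\phi\rangle_z^{\mathsf T}\Bigr)
 \succeq s^2|\mu_z|^s\langle\phi\phi^{\mathsf T}\rangle_z
\]
in the positive semidefinite order. We apply $\E_y$ and divide by $u$. With derivatives now taken in $b$, this gives $\nabla u/u=sG_y(\phi)$ and $\nabla^2u/u\succeq s^2G_y(\phi\phi^{\mathsf T})$. Consequently,
\begin{equation}\label{eq:hessian}
 |\nabla\log u|\le s,\qquad\nabla^2\log u\succeq s^2\Sigma_y\succeq0.
\end{equation}

The function $u$ and its derivatives in $b$ are annihilated by $\partial_\tau+\frac12\Delta$. Hence, for every smooth function $v$,
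\[
 \bigl(\partial_\tau+\tfrac12\Delta\bigr)(uv)=u\,\mathcal Lv,
 \qquad\mathcal L=\partial_\tau+\tfrac12\Delta+\nabla\log u\cdot\nabla.
\]
If $v$ is a coordinate of $\nabla\log u$, then $uv$ is a derivative of $u$, so $\mathcal Lv=0$ and $\mathcal L(v^2)=|\nabla v|^2$. Summing over the coordinates yields
\[
 \bigl(\partial_\tau+\tfrac12\Delta\bigr)\bigl(u|\nabla\log u|^2\bigr)=u\,\nrm{\nabla^2\log u}_{\rm HS}^2.
\]
Since $\phi$ is bounded, every derivative of $u$ is bounded by a constant multiple of $u$, and $u=O(e^{|b|})$. We may thus take expectations in It\^o's formula along $(\tau,\xi_\tau)$, which gives
\[
 T\int\nrm{\nabla^2\log u}_{\rm HS}^2\dd\mu'
 \le\E\bigl(u|\nabla\log u|^2\bigr)(T,\xi_T)\le s^2\,\E|\mu_z|^s=s^2|\mu'|.
\]
By \eqref{eq:hessian}, the integrand on the left is at least $s^4\nrm{\Sigma_y}_{\rm op}^2$. This proves \eqref{eq:cov}.
\end{proof}

\begin{corollary}[Approximate independence]\label{cor:product}
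For every $F\in C(\cX^m)$,
\[
 \lim_{T\to\infty}\,\sup_{n,S}\,
 \Bigl\langle\Av_I\bigl|G_y(F(x_I))-\overline F(x_I'(y))\bigr|\Bigr\rangle_{S'}=0.
\]
\end{corollary}

\begin{proof}
The expression inside the absolute value is linear in $F$ and bounded by $2\nrm F$. By the Stone--Weierstrass theorem, it suffices to consider $F=g_{l_1}\otimes\cdots\otimes g_{l_m}$. If $\nrm w\le1$, then \eqref{eq:decor} and Cauchy--Schwarz give
\[
 \Av_i\bigl|G_y(wg_l(x_i))-G_y(w)G_y(g_l(x_i))\bigr|\le2^l\chi(y).
\]
For $k=m,\ldots,2$ in turn, we apply this with $i=i_k$, $l=l_k$, and $w=\prod_{j<k}g_{l_j}(x_{i_j})$, which does not depend on $i_k$. This separates the factors one at a time and bounds the supremum by $\varepsilon_T\sum_k2^{l_k}$.
\end{proof}

\subsection{Stability under a change of density}

Adding a cavity term multiplies the measure by a bounded weight, and we need to follow this weight through the localization. If $W:\Omega\to[e^{-J},e^J]$ is measurable, we write $WS=(W\mu,x)$ and define a weight on $\Omega'$ by
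\begin{equation}\label{eq:weight}
 W'(y)=\frac{\E_y\bigl[\mu_z(W)^s\bigr]}{\E_y|\mu_z|^s}.
\end{equation}
Let $\widehat\E_y$ be the expectation with density $|\mu_z|^s/u(y)$ relative to $\E_y$. Then $G_y=\widehat\E_y\langle\cdot\rangle_z$ and $W'(y)=\widehat\E_y[\langle W\rangle_z^s]$. Jensen's inequality, applied to the inner or the outer average, gives
\begin{equation}\label{eq:jensen}
 G_y(W^s)\le W'(y)\le G_y(W)^s.
\end{equation}
In particular, $\nrm{\log W'}\le s\nrm{\log W}$.

We compare two systems $S=(\mu,x)$ and $\widetilde S=(\widetilde\mu,\widetilde x)$ with the same $\Omega$ and $n$ by
\[
 \sD(S,\widetilde S)=\frac{\nrm{\mu-\widetilde\mu}_1}{|\mu|}+\langle\rho(x,\widetilde x)\rangle_S,
\]
where $\nrm\cdot_1$ is the total variation norm, normalized so that $\nrm\mu_1=|\mu|$.

\begin{lemma}[Stability]\label{lem:stable}
There is a constant $C_T$, depending only on $T$, such that for all $S$, $\widetilde S$, and $W$ as above,
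\[
 \sD(W'S',\widetilde S')\le e^{4J}\varepsilon_T+C_T\,\sD(WS,\widetilde S)^s.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, the systems $W'S'$ and $(WS)'$ have the same measure. Therefore
\[
 \sD(W'S',\widetilde S')\le\sD\bigl(W'S',(WS)'\bigr)+\sD\bigl((WS)',\widetilde S'\bigr).
\]
To bound the two terms, we use that, by \eqref{eq:metric}, the localizations of any two systems satisfy
\begin{equation}\label{eq:distance}
 \rho\bigl(x'(y),\widetilde x'(y)\bigr)=\bigl|G_y(\Phi(x))-\widetilde G_y(\Phi(\widetilde x))\bigr|.
\end{equation}

\emph{The first term.} When $\mu$ is replaced by $W\mu$ in \eqref{eq:kernel}, the new measure $Q_y$ is at most $e^{(2-s)J}$ times the old one, and the new $u(y)$ is at least $e^{-sJ}$ times the old one. The kernel of $WS$ is therefore $w_yG_y$, where $0\le w_y\le e^{2J}$ and $G_y(w_y)=1$. By \eqref{eq:distance} and Lemma~\ref{lem:decor},
\[
 \sD\bigl(W'S',(WS)'\bigr)=\bigl\langle|G_y(w_y\Phi)-G_y(\Phi)|\bigr\rangle_{W'S'}
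 \le e^{2J}\langle\chi\rangle_{W'S'}\le e^{4J}\varepsilon_T.
\]

\emph{The second term.} It remains to show that $\sD(S',\widetilde S')\le C_T\,\sD(S,\widetilde S)^s$ for an arbitrary pair of systems. Write $\delta=\sD(S,\widetilde S)$, and let $C_T$ change from line to line. Multiplying both measures by the same constant, we may assume that $|\mu|=1$, and then $|\mu'|\ge1$. By Cauchy--Schwarz and \eqref{eq:features},
\[
 \E\bigl|e^{z\cdot\phi}-e^{z\cdot\widetilde\phi}\bigr|
 \le\E\Bigl[|z\cdot(\phi-\widetilde\phi)|\bigl(e^{z\cdot\phi}+e^{z\cdot\widetilde\phi}\bigr)\Bigr]
 \le2\sqrt Te^T\rho(x,\widetilde x),
\]
where $\widetilde\phi=\phi(\widetilde x)$. Hence
\[
 \E\nrm{\mu_z-\widetilde\mu_z}_1\le2\sqrt Te^T\langle\rho(x,\widetilde x)\rangle_S+e^{T/2}\nrm{\mu-\widetilde\mu}_1\le C_T\delta.
\]
Any two measures $\nu,\widetilde\nu$, labeled so that their masses satisfy $a\ge\widetilde a$, obey
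\[
 \nrm{a^{s-1}\nu-\widetilde a^{s-1}\widetilde\nu}_1
 \le a^{s-1}\nrm{\nu-\widetilde\nu}_1+\widetilde a^s-a^{s-1}\widetilde a
 \le2a^{s-1}\nrm{\nu-\widetilde\nu}_1\le4\nrm{\nu-\widetilde\nu}_1^s,
\]
because $\widetilde a^s\le a^s$ and $a-\widetilde a\le\nrm{\nu-\widetilde\nu}_1\le2a$. Applying this to $\mu_z,\widetilde\mu_z$ and using Jensen's inequality, we obtain
\[
 \int\nrm{Q_y-\widetilde Q_y}_1\,\Gamma(\mathrm dy)\le C_T\delta^s.
\]
Since $|u(y)-\widetilde u(y)|\le\nrm{Q_y-\widetilde Q_y}_1$ and $u(y)\nrm{G_y-\widetilde G_y}_1\le2\nrm{Q_y-\widetilde Q_y}_1$, it follows that
\[
 \nrm{\mu'-\widetilde\mu'}_1+\bigl\langle\nrm{G_y-\widetilde G_y}_1\bigr\rangle_{S'}\le C_T\delta^s.
\]
Finally, \eqref{eq:distance} and \eqref{eq:features} give
\[
 \rho\bigl(x'(y),\widetilde x'(y)\bigr)\le G_y\bigl(\rho(x,\widetilde x)\bigr)+\nrm{G_y-\widetilde G_y}_1.
\]
The first summand has average at most $C_T\delta^s$ under $S'$, by \eqref{eq:small} with $h=\rho(x,\widetilde x)/2$. This completes the proof.
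\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

\subsection{The hierarchy}

Given $\epsilon$ and $\cF$, we fix $J\ge1$ such that $\nrm f\le J$ for all $f\in\cF$. We then choose $s\in(0,1)$, and after it $r\ge1$, so that
\begin{equation}\label{eq:parameters}
 2(1-s)J\le\frac\epsilon4,\qquad\frac{s^rJ^2}2\le\frac\epsilon4.
\end{equation}
We give $\cX_0=[q]$ the discrete metric, and we give $\cX_1,\ldots,\cX_r$ the successive metrics \eqref{eq:metric}. The integers $T_1,\ldots,T_r$ will be chosen in Lemma~\ref{lem:induction}.

For a measure $\mu$ on $[q]^n$, let $S_0$ be the system on $\Omega=[q]^n$ with measure $\mu$ and spins $x^0(\sigma)=\sigma$. For $1\le j\le r$, let $S_j=(\mu^{(j)},x^j)$ be the localization of $S_{j-1}$ with $T=T_j$. Its spins lie in $\cX_j$, and its underlying space depends only on $n$ and $T_j$. We define
\[
 L(\mu)=s^{-r}\log|\mu^{(r)}|,
\]
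and let $\Pi_\mu$ be the law under $\langle\cdot\rangle_{S_r}$ of the empirical measure
\[
 \pi=\frac1n\sum_{i\le n}\delta_{x_i^r}\in\cX_{r+1}.
\]
Lemma~\ref{lem:mass} gives $0\le L(\mu)-\log|\mu|\le\sum_{j\le r}s^{-j}T_j/2$, which is property (a).

\subsection{The induction over levels}

Let $H:[q]^n\to\R$ satisfy $\nrm H\le J$, and let $\widetilde S_0,\ldots,\widetilde S_r$ be the systems built in the same way from $e^H\mu$. We set $W_0=e^H$ and define $W_{j+1}=W_j'$ by \eqref{eq:weight}, using the system $S_j$. Then $\nrm{\log W_j}\le s^j\nrm H$. We will show that $\widetilde S_j$ is close to $W_jS_j$.

When $H=f(\sigma_I)$ with $f\in\cF$, we denote these weights by $W_j^I$. The two sides of \eqref{eq:jensen} suggest comparing them with the functions $U_j^\pm\in C(\cX_j^m)$ defined by
\[
 U_0^\pm=e^f,\qquad U_{j+1}^-=\overline{(U_j^-)^s},\qquad U_{j+1}^+=\bigl(\,\overline{U_j^+}\,\bigr)^s.
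\]
In the notation \eqref{eq:recursion}, induction gives
\begin{equation}\label{eq:U}
 U_j^+=\exp(s^jf_j),\qquad U_j^-=\exp(s^jf_j^-),\qquad\text{where }f_j^-=s^{-1}(sf)_j.
\end{equation}
By \eqref{eq:contraction}, $\nrm{f_j^-}\le J$, and the two recursions are close at every depth:
\begin{equation}\label{eq:shift}
 \nrm{f_j^--f_j}\le(1-s)\nrm{f_j^-}+\nrm{(sf)_j-f_j}\le2(1-s)J\le\frac\epsilon4.
\end{equation}

We measure the errors at level $j$ by the three quantities
\begin{equation}\label{eq:errors}
 \sD(W_jS_j,\widetilde S_j),\qquad
 \Av_I\bigl\langle(W_j^I-U_j^+(x_I^j))_+\bigr\rangle_{S_j},\qquad
 \Av_I\bigl\langle(U_j^-(x_I^j)-W_j^I)_+\bigr\rangle_{S_j}.
\end{equation}
Let $\eta_j$ be the supremum of all three over $n$, $\mu$, $\nrm H\le J$, and $f\in\cF$. It depends on the times only through $T_1,\ldots,T_j$, and $\eta_0=0$.

\begin{lemma}\label{lem:induction}
For every $j\le r$ and $\eta>0$, we can choose $T_1,\ldots,T_j$ so that $\eta_j\le\eta$.
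\end{lemma}

\begin{proof}
We claim that, for $j<r$ and $T=T_{j+1}$,
\begin{equation}\label{eq:error-recursion}
 \eta_{j+1}\le o_T(1)+C_{T,J}\,\eta_j^s,
\end{equation}
where $o_T(1)\to0$ as $T\to\infty$, and neither this term nor $C_{T,J}$ depends on $T_1,\ldots,T_j$. The lemma then follows by induction. Indeed, we first choose $T_{j+1}$ so that the first term is at most $\eta/2$, and then choose $T_1,\ldots,T_j$ so that the second term is at most $\eta/2$.

For the first quantity in \eqref{eq:errors}, the bound \eqref{eq:error-recursion} is Lemma~\ref{lem:stable}. For the other two, write $x=x^j$, $x'=x^{j+1}(y)$, $W=W_j^I$, and $U^\pm=U_j^\pm$, and let $G_y$ be the kernel in the localization of $S_j$. The functions $W$ and $U^\pm$ take values in $[e^{-J},e^J]$, where the map $v\mapsto v^s$ is $e^J$-Lipschitz. The upper bound in \eqref{eq:jensen} therefore gives
\[
 \bigl(W'(y)-U_{j+1}^+(x_I')\bigr)_+
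 \le e^J\bigl|G_y(U^+(x_I))-\overline{U^+}(x_I')\bigr|+e^JG_y\bigl((W-U^+(x_I))_+\bigr).
\]
Similarly, with $F=(U^-)^s$, the lower bound in \eqref{eq:jensen} gives
\[
 \bigl(U_{j+1}^-(x_I')-W'(y)\bigr)_+
 \le\bigl|\overline F(x_I')-G_y(F(x_I))\bigr|+e^JG_y\bigl((U^-(x_I)-W)_+\bigr).
\]
We average both inequalities over $I$, and over $y$ under $S_{j+1}$. As $f$ ranges over $\cF$, the functions $U^+$ and $F$ range over a finite family of continuous functions that does not depend on the times. By Corollary~\ref{cor:product}, the first terms on the right thus contribute $o_T(1)$, uniformly over $S_j$. For each second term, we apply \eqref{eq:small} with $h$ equal to $e^{-J}$ times the average over $I$ of the positive part. The contribution is at most $e^{2J+T/2}\eta_j^s$, which proves \eqref{eq:error-recursion}.
\end{proof}

\subsection{Evaluating the increment}

We now write $\zeta=s^r$, $x=x^r$, and $\langle\cdot\rangle=\langle\cdot\rangle_{S_r}$. By Lemma~\ref{lem:induction}, we can fix $T_1,\ldots,T_r$ so that
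\begin{equation}\label{eq:choice}
 (2+e^J)\frac{\eta_r}\zeta\le\min\Bigl(1,\frac\epsilon2\Bigr).
\end{equation}
This choice does not depend on $n$ or $\mu$, and hence neither does the constant in (a).

By the bound on the first error in \eqref{eq:errors}, the ratio of the total mass of $\widetilde S_r$ to $|\mu^{(r)}|\langle W_r\rangle$ is within $\eta_r\le1/2$ of $1$. Taking logarithms, we get
\begin{equation}\label{eq:logW}
 \bigl|L(e^H\mu)-L(\mu)-\zeta^{-1}\log\langle W_r\rangle\bigr|\le\frac{2\eta_r}\zeta
 \qquad\text{whenever }\nrm H\le J.
\end{equation}
Since $\nrm{\log W_r}\le\zeta\nrm H$, this shows that $|L(e^H\mu)-L(\mu)|\le2$ for every $\mu$ when $\nrm H\le1$. A general $H$ can be added in $\lceil\nrm H\rceil$ equal parts, which proves (b).

To prove (c), fix $f\in\cF$ and let
\[
 Y=\Av_IL\bigl(e^{f(\sigma_I)}\mu\bigr)-L(\mu),\qquad v=\Av_I\langle f_r(x_I)\rangle.
\]
The logarithm is $e^J$-Lipschitz on $[e^{-J},e^J]$. We combine \eqref{eq:logW} with the bounds on the last two errors in \eqref{eq:errors}, and use \eqref{eq:U} and \eqref{eq:choice}, to obtain
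\[
 \Av_I\zeta^{-1}\log\bigl\langle e^{\zeta f_r^-(x_I)}\bigr\rangle-\frac\epsilon2
 \le Y\le
 \Av_I\zeta^{-1}\log\bigl\langle e^{\zeta f_r(x_I)}\bigr\rangle+\frac\epsilon2.
\]
By Jensen's inequality, Hoeffding's lemma, and \eqref{eq:parameters}, any random variable with $|X|\le J$ satisfies
\begin{equation}\label{eq:hoeffding}
 0\le\zeta^{-1}\log\E e^{\zeta X}-\E X\le\frac{\zeta J^2}2\le\frac\epsilon4.
\end{equation}
Together with \eqref{eq:shift}, this gives $|Y-v|\le3\epsilon/4$. On the other hand, $\pi$ is the empirical measure of $x$, so
\[
 \int\cM_\pi(f)\,\Pi_\mu(\mathrm d\pi)=\bigl\langle\zeta^{-1}\log\Av_Ie^{\zeta f_r(x_I)}\bigr\rangle.
\]
Applying \eqref{eq:hoeffding} to the average over $I$ shows that this is within $\epsilon/4$ of $v$. This proves (c), and completes the proofs of Theorems~\ref{thm:key} and~\ref{thm:main}.\qed

\appendix
\section{The upper bound for the Potts model}\label{sec:upper}

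For completeness, we give the interpolation of \cite{CDGS}, in the hypergraph form of \cite[Appendix~A]{Potts}. Fix a trial. For $v\in[0,1]$, let $H_v(\sigma,\alpha)$ be the sum of
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\Poi(vdN/K)$ terms $\theta(\sigma_{i_1},\ldots,\sigma_{i_K})$;
\item $\Poi((1-v)dN)$ terms $\theta(m_\alpha^1,\ldots,m_\alpha^{K-1},\sigma_i)$;
\item $\Poi(vd(K-1)N/K)$ terms $\theta(m_\alpha^1,\ldots,m_\alpha^K)$.
\end{enumerate}
Each term has its own uniform indices and input arrays, and these are independent of each other, the counts, and the weights. Let
\[
 \varphi(v)=\frac1N\E\log\sum_{\sigma,\alpha}V_\alpha e^{H_v(\sigma,\alpha)}.
\]
At $v=0$, the sum over $\sigma$ factors over the sites, each of which carries $\Poi(d)$ terms. At $v=1$, the sums over $\sigma$ and $\alpha$ separate. The additivity in \eqref{eq:rpc} and the formula \eqref{eq:potts} therefore give
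\[
 \varphi(1)-\varphi(0)=F_N^{K,d,\beta}-\cP_{K,d,\beta}(r,\zz,h_0).
\]

Let $\langle\cdot\rangle_v$ be the average over independent samples $(\sigma^\ell,\alpha^\ell)$ from the Gibbs measure proportional to $V_\alpha e^{H_v(\sigma,\alpha)}$. If $\theta_1,\theta_2,\theta_3$ are fresh terms of the three kinds, differentiating the Poisson means gives
\[
 \varphi'(v)=\frac dK\,\E\Bigl[\log\langle e^{\theta_1}\rangle_v-K\log\langle e^{\theta_2}\rangle_v+(K-1)\log\langle e^{\theta_3}\rangle_v\Bigr].
\]
We write $e^{\theta_j}=1-t_\beta Y_j$ with $0\le Y_j\le1$. Since $t_\beta<1$, the series $\log\langle e^{\theta_j}\rangle_v=-\sum_{k\ge1}t_\beta^k\langle Y_j\rangle_v^k/k$ converges uniformly. We express the $k$th power using $k$ samples, and average over the fresh indices and arrays. For $\boldsymbol a\in[q]^k$, let
\[
 R_{\boldsymbol a}=\frac1N\sum_{i\le N}\prod_{\ell\le k}\one\{\sigma_i^\ell=a_\ell\},
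 \qquad
 M_{\boldsymbol a}=\E_m\prod_{\ell\le k}m_{\alpha^\ell,a_\ell},
\]
where $\E_m$ integrates one fresh array with the labels $\alpha^\ell$ fixed. The result is
\[
 \varphi'(v)=-\frac dK\sum_{k\ge1}\frac{t_\beta^k}k\sum_{\boldsymbol a\in[q]^k}
 \E\bigl\langle R_{\boldsymbol a}^K-KR_{\boldsymbol a}M_{\boldsymbol a}^{K-1}+(K-1)M_{\boldsymbol a}^K\bigr\rangle_v.
\]
Each bracket is nonnegative, because $R_{\boldsymbol a},M_{\boldsymbol a}\ge0$ and $x^K$ is convex on $[0,\infty)$. Hence $F_N^{K,d,\beta}\le\cP_{K,d,\beta}(r,\zz,h_0)$ for every $N$ and every trial. With Theorem~\ref{thm:main}, this gives Theorem~\ref{thm:potts}.\qed

\end{document}
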